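\documentclass[a4paper,twoside,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\iso}{\simeq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}
\title{A short proof of Fermat's Last Theorem for Selmer sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

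\begin{abstract}
We give a short proof of Steklov's theorem that the affine Fermat curve of prime exponent $\ell\geq 7$ has only cuspidal Selmer sections over $\Q$. The proof uses no stacks, and a $2$-adic estimate takes the place of Mazur's theorems on torsion points and isogenies.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a hyperbolic curve over a field $k$ of characteristic zero, with smooth completion $V^c$. A \textit{section} of $V/k$ is a continuous splitting $s$ of the exact sequence
\[1\to \pi_1(V_{\bar k})\to \pi_1(V)\xrightarrow{\pr}\Gal_k\to 1.\]
Each closed point $x\in V^c$ has a conjugacy class of decomposition groups in $\pi_1(V)$. If one of them contains the image of $s$, then $x$ is $k$-rational, and $s$ is called \textit{rational} or \textit{cuspidal} according as $x$ lies in $V$ or not; see \cite{Sti12} for equivalent descriptions of cuspidal sections. Grothendieck's section conjecture \cite{Gro97} predicts that over a number field there are no other sections. A natural test case is that of \textit{Selmer sections}, which by definition become rational or cuspidal over every completion of the number field. This note gives a simpler proof of the following theorem of Steklov \cite[Theorem A]{Ste26}.

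\begin{theoremA}[see Theorem \ref{thm:main}]
For a prime $\ell\geq 7$, all Selmer sections over $\Q$ of the curve
\[V_\ell=\{X^\ell+Y^\ell+Z^\ell=0,\ XYZ\neq 0\}\subset\PP^2_\Q\]
are cuspidal.
\end{theoremA}

Steklov's proof develops the section conjecture for Deligne--Mumford curves in order to twist sections of the moduli stack of elliptic curves. Zhou \cite{Zho26} has since treated the projective Fermat curves without stacks. Zhou also reports a preprint \cite{Hex26} on the affine curves of all degrees at least three, which we have not seen. The proofs in \cite{Ste26} and \cite{Zho26} both draw on three deep results:
\begin{enumerate}[label=(\alph*)]
\item Serre's modularity conjecture \cite{KW09b};
\item Stoll's theorem on finite descent for modular curves \cite[Corollary 8.8]{Sto07}, which rests on the finiteness theorem of Kolyvagin and Logachev \cite{KL90};
\item a classification of rational points on modular curves, namely Mazur's torsion theorem \cite{Maz77} in \cite{Ste26}, and the Mazur--Kenku list of rational cyclic isogenies \cite{Maz78,Ken82} in \cite{Zho26}.
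\end{enumerate}
We show that (c) can be dropped: the abelian variety behind (b) already excludes the non-cuspidal points. The other two inputs remain. From (a) we need only the earlier case of weight $2$ and conductor $2$ \cite{KW09a}, and from (b) only its two ingredients, Theorems \ref{thm:stoll} and \ref{thm:KL} below. We assume neither Fermat's Last Theorem nor any result of \cite{Ste26} or \cite{Zho26}.

\subsection{Method of proof}
A Selmer section $s$ of $V_\ell$ turns the $\ell$-torsion of the Legendre family into a representation $\rho\colon\Gal_\Q\to\GL_2(\F_\ell)$. The section lifts to a finite \'etale cover $W\to V_\ell$ over which every fiber of the family has $\ell$-torsion $\rho$. All computations are made with ordinary points of this one curve. It has points over every $\Q_p$, and by modularity this forces $\rho$ to be reducible. Hence $W$ maps to $X_0(2\ell)$, and from there to an abelian variety $A$ with finite Mordell--Weil and Shafarevich--Tate groups. The $2$-adic points of $W$ give points of infinite order on $A$, so $W(\Q)=\emptyset$. Finite descent then shows that $s$ is cuspidal.

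The plan of combining Serre's treatment of the Frey curve \cite{Ser87} with finite descent on $X_0(2\ell)$ is Steklov's. Twisting the representation rather than the section, and moving local points away from the cusps, both appear in \cite[Sections 3 and 4]{Zho26}. The passage between sections and finite descent follows Harari and Stix \cite{HS12,Sti15} and uses Tamagawa's limit argument \cite{Tam97}.

\subsection{The use of the prime 2}
Over $\Q_2$, the Fermat equation makes each fiber of the Legendre family a twist of a Tate curve whose parameter $t$ has valuation $2\ell m-8$, with $m\geq1$. This number is prime to $\ell$, so the only stable line in the $\ell$-torsion is $\mu_\ell$, and we obtain a point near the cusp $\infty$ of $X_0(2\ell)$. It is also at least $2$, so the linear term dominates in the integral $\sum a_nt^n/n$ of a newform. The integral is therefore non-zero, and the point is not torsion on $A$.

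This is a particularly easy instance of Mazur's formal immersion method \cite{Maz78}. The quotient of rank zero is obtained as by Merel \cite{Mer96}, and we use the method in an analytic form, as does Studnia \cite{Stu25}. Applications of the method to Frey curves are well known, see for example \cite{DM97}. In our setting it needs no global input beyond what finite descent already requires.

\subsection{Outline of the paper}
Section \ref{sec:nbhd} gives a criterion for a Selmer section to be cuspidal. Section \ref{sec:modular} constructs $A$ and proves the $2$-adic estimate. In Section \ref{sec:fermat} we construct $W$ and verify the criterion.

\subsection*{Notation}
Curves are smooth, separated and geometrically connected. The \textbf{cusps} of a curve $V$ are the points of $V^c\setminus V$. Throughout, $\ell\geq 7$ is a prime. For a prime $p$, we write $v_p$ for the valuation on $\overline{\Q}_p$ with $v_p(p)=1$, and $I_p\subset\Gal_{\Q_p}$ for the inertia group. For $0\neq t\in p\Z_p$, the Tate curve over $\Q_p$ with group of geometric points $\overline{\Q}_p^\times/t^\Z$ is denoted by $\Tate(t)$. Quadratic twists may be trivial.

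\section{Neighborhoods of Selmer sections}\label{sec:nbhd}
\subsection{Local points}
Let $V/k$ be a hyperbolic curve. Fix a universal pro-finite \'etale cover of $V$, and let $\widetilde X$ be the normalization of $V^c$ in its function field. A \textbf{neighborhood} of a section $s$ is the finite \'etale cover $V_H\to V$ attached to an open subgroup $H\subset\pi_1(V)$ containing $s(\Gal_k)$. It is geometrically connected because $\pr(H)=\Gal_k$.

Let $\tilde x\in\widetilde X$ be a closed point with decomposition group $D\subset\pi_1(V)$ and image $x_H\in V_H^c$. Then $D\cap H$ is the decomposition group of $\tilde x$ over $x_H$, and $\pr(D\cap H)$ is the absolute Galois group of the residue field of $x_H$. Thus
\begin{equation}\label{eq:rational}
x_H\text{ is $k$-rational}\quad\Longleftrightarrow\quad\pr(D\cap H)=\Gal_k.
\end{equation}

An adelic point $(x_v)_v$ of a projective curve $C/\Q$ \textbf{survives finite abelian descent} if, for every torsor $T\to C$ under a finite commutative group scheme $G/\Q$, the classes $[T_{x_v}]\in\mathrm H^1(\Q_v,G)$ are the restrictions of a single class in $\mathrm H^1(\Q,G)$; see \cite[Section 5]{Sto07}.

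\begin{lem}\label{lem:localpoints}
Let $W$ be a neighborhood of a Selmer section $s$ of a hyperbolic curve $V/\Q$. Then $W^c$ has an adelic point which survives finite abelian descent, and $W(\Q_p)\neq\emptyset$ for all primes $p$.
\end{lem}
\begin{proof}
Let $s'$ be the composite of $s$ with $\pi_1(W)\to\pi_1(W^c)$. For each place $v$, the base change of $s$ to $\Q_v$ takes values both in a decomposition group and in $\pi_1(W_{\Q_v})$. By \eqref{eq:rational}, the corresponding point $x_v$ of $W^c_{\Q_v}$ is $\Q_v$-rational. Inertia groups vanish in $\pi_1(W^c_{\Q_v})$, so the base change of $s'$ to $\Q_v$ is the section attached to $x_v$.

A torsor $T\to W^c$ under $G$ has a class in $\mathrm H^1(\pi_1(W^c),G(\overline\Q))$. Its pullback along $s'$ is a global class restricting to $[T_{x_v}]$ for every $v$. Finally, $W^c$ is smooth at $x_p$, so $W^c(\Q_p)$ is infinite by the implicit function theorem and contains points other than cusps.
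\end{proof}

\subsection{A criterion for cuspidality}
We use the following consequence of \cite[Theorem 8.6]{Sto07}.

\begin{thm}[Stoll]\label{thm:stoll}
Let $C/\Q$ be a projective curve with a non-constant morphism to an abelian variety $A/\Q$ for which $A(\Q)$ and $\Sha(A/\Q)$ are finite. If some adelic point of $C$ survives finite abelian descent, then $C(\Q)\neq\emptyset$.
\end{thm}

\begin{prop}\label{prop:criterion}
Let $s$ be a Selmer section of a hyperbolic curve $V/\Q$. Suppose that $s$ has a neighborhood $W$ such that
\begin{enumerate}
\item $W$ maps non-constantly to an abelian variety $A/\Q$ with $A(\Q)$ and $\Sha(A/\Q)$ finite, and
\item $W(\Q)=\emptyset$.
\end{enumerate}
Then $s$ is cuspidal.
\end{prop}
\begin{proof}
Let $H$ run through the open subgroups with $s(\Gal_\Q)\subset H\subset\pi_1(W)$. They form a cofiltered system whose intersection is the closed subgroup $s(\Gal_\Q)$. Each $V_H^c$ has a rational point by (1), Lemma \ref{lem:localpoints} and Theorem \ref{thm:stoll}. By (2), all its rational points are cusps. The sets $V_H^c(\Q)$ are thus finite and non-empty, so there is a compatible system of rational cusps $x_H$.

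The fibers of $\widetilde X$ over the $x_H$ are non-empty and compact, hence have a common point $\tilde x$. Let $D$ be its decomposition group and let $\sigma\in\Gal_\Q$. By \eqref{eq:rational}, the compact sets $D\cap H\cap\pr^{-1}(\sigma)$ are non-empty. They too have a common element, which can only be $s(\sigma)$. Hence $s(\Gal_\Q)\subset D$.
\end{proof}

\section{The modular curve \texorpdfstring{$X_0(2\ell)$}{X0(2l)} near its cusp at infinity}\label{sec:modular}
\subsection{A quotient of rank zero}
For a newform $f$ of weight $2$ on $\Gamma_0(M)$, let $A_f/\Q$ be the associated quotient of $J_0(M)$.

\begin{thm}[Kolyvagin--Logachev]\label{thm:KL}
If $L(f,1)\neq0$, then $A_f(\Q)$ and $\Sha(A_f/\Q)$ are finite.
\end{thm}
This is the main result of \cite{KL90}. The auxiliary quadratic twist required there exists by \cite{BFH90} or \cite{MM91}, and the hypothesis passes to the conjugates of $f$ by \cite{Shi77}. The next lemma is classical.

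\begin{lem}\label{lem:newform}
There is a newform $f$ of weight $2$ on $\Gamma_0(M)$, for some $M\mid 2\ell$, with $L(f,1)\neq0$.
\end{lem}
\begin{proof}
The group $\Gamma_0(2\ell)$ has index $3(\ell+1)$, four cusps, at most two elliptic points of order $2$ and none of order $3$. So $X_0(2\ell)$ has genus at least $(\ell-5)/4>0$, and the difference of the distinct cusps $0$ and $\infty$ is not a principal divisor. By Abel's theorem, $\int_0^{i\infty}h(\tau)\,d\tau\neq0$ for some $h\in S_2(\Gamma_0(2\ell))$. This space is spanned by the forms $f(e\tau)$, where $f$ is a newform of level $M$ and $eM\mid2\ell$, and
\[\int_0^{i\infty}f(e\tau)\,d\tau=\frac{i}{2\pi e}\,L(f,1).\qedhere\]
\end{proof}

Fix such a newform $f=\sum_{n\geq1}a_nq^n$. Its coefficients are algebraic integers and $a_1=1$. Put $A=A_f$ and consider
\[\varphi\colon X_0(2\ell)\longrightarrow X_0(M)\longrightarrow J_0(M)\longrightarrow A,\]
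where the first map is induced by $\tau\mapsto\tau$ and the second is $x\mapsto[x-\infty]$. By the construction of $A_f$, there is an invariant differential $\omega$ on $A_{\overline\Q}$ with $\varphi^*\omega=f(q)\,dq/q$. In particular, $\varphi$ is non-constant.

\subsection{Tate curves over \texorpdfstring{$\Q_2$}{Q2}}
For $0\neq t\in2\Z_2$, let $x(t)\in X_0(2\ell)(\Q_2)$ be the point defined by the pair $(\Tate(t),\mu_{2\ell})$.

\begin{prop}\label{prop:twoadic}
If $0\neq t\in4\Z_2$, then $\varphi(x(t))$ has infinite order. In particular, $x(t)$ does not belong to $X_0(2\ell)(\Q)$.
\end{prop}
\begin{proof}
The cusp $\infty$ lies in the smooth locus of the Deligne--Rapoport model of $X_0(2\ell)$ over $\Z_2$. The Tate curve with its subgroup $\mu_{2\ell}$ identifies the completed local ring along this cusp with $\Z_2[[q]]$, and $x(t)$ is the point $q=t$; see \cite[VI.6 and VII.2]{DR73}. By the N\'eron mapping property, $\varphi$ extends to a morphism from the smooth locus to the N\'eron model of $A$. As $\varphi(\infty)=0$, it is given near $\infty$, in coordinates of the formal group $\widehat A$ of this model, by power series $\varphi_1,\dots,\varphi_g\in q\Z_2[[q]]$.

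Fix an embedding $\overline\Q\subset\overline\Q_2$, and let $\Lambda$ be the formal primitive of $\omega$ on $\widehat A$ with $\Lambda(0)=0$. It is a linear combination of the components of the formal logarithm. Hence it converges on the open unit polydisc and defines a homomorphism $\widehat A(2\Z_2)\to\overline\Q_2$. The series $\Lambda(\varphi_1(q),\dots,\varphi_g(q))$ has no constant term and has differential $f(q)\,dq/q$. Since the $\varphi_i$ lie in $q\Z_2[[q]]$, we may substitute $q=t$ and obtain
\[\Lambda\bigl(\varphi(x(t))\bigr)=t+\sum_{n\geq2}\frac{a_n}{n}\,t^n.\]
For $n\geq2$ we have
\[v_2(a_nt^n/n)-v_2(t)\geq2(n-1)-v_2(n)>0.\]
Thus $\Lambda(\varphi(x(t)))\neq0$, and $\varphi(x(t))$ is not torsion. The last assertion follows because $A(\Q)$ is finite by Theorem \ref{thm:KL}.
\end{proof}

\section{Selmer sections of the Fermat curve}\label{sec:fermat}
\subsection{Reduction of the Legendre family}
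The functions $\lambda=-X^\ell/Z^\ell$ and $1-\lambda=-Y^\ell/Z^\ell$ are units on $V_\ell$. Hence
\[\E\colon y^2=x(x-1)(x-\lambda)\]
is an elliptic curve over $V_\ell$. Its $2$-torsion is constant, and its $j$-invariant is the non-constant function
\begin{equation}\label{eq:j}
j=2^8\,\frac{(1-\lambda(1-\lambda))^3}{\lambda^2(1-\lambda)^2}=2^8\,\frac{(Z^{2\ell}-X^\ell Y^\ell)^3}{(XYZ)^{2\ell}}.
\end{equation}

\begin{lem}\label{lem:local}
Let $p$ be a prime and $z\in V_\ell(\Q_p)$. The fiber $\E_z$ has a quadratic twist $E/\Q_p$ with the following properties.
\begin{enumerate}
\item If $p\notin\{2,\ell\}$, then $E[\ell]$ is unramified.
\item If $p=\ell$, then $E[\ell]$ has Serre weight $2$.
\item If $p=2$, then $E=\Tate(t)$ with $t\in4\Z_2$. Moreover, $I_2$ acts unipotently on $E[\ell]$, and $\mu_\ell$ is the only $I_2$-stable line.
\end{enumerate}
\end{lem}
\begin{proof}
Write $z=[a:b:c]$ with $a,b,c\in\Z_p$ not all divisible by $p$, and put $m=v_p(abc)$.

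Case 1: $m=0$. Then $\lambda(z)$ and $1-\lambda(z)$ are both units, so $p$ is odd and $E=\E_z$ has good reduction. This gives (1), and (2) holds by \cite[Section 2.9, Proposition 5]{Ser87}.

Case 2: $m\geq1$. By the Fermat equation, exactly one of $a,b,c$ is divisible by $p$. So $c^{2\ell}-a^\ell b^\ell$ is a unit, and \eqref{eq:j} gives $v_p(j(z))=8v_p(2)-2\ell m<0$. By Tate's theorem \cite[V.5]{Sil94}, the curve $\E_z$ is a quadratic twist of $E=\Tate(t)$, where
\[v_p(t)=2\ell m-8v_p(2).\]
The group $E[\ell]$ is generated by $\mu_\ell$ and $t^{1/\ell}$. For odd $p$ we have $\ell\mid v_p(t)$, which gives (1), and also (2) by the same proposition of \cite{Ser87}. For $p=2$, the valuation $2\ell m-8$ is at least $6$ and prime to $\ell$. Hence $I_2$ acts trivially on $\mu_\ell$ and on $E[\ell]/\mu_\ell$, but non-trivially on $E[\ell]$. This gives (3).
\end{proof}

\subsection{The representation attached to a section}
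Let $r\colon\pi_1(V_\ell)\to\GL_2(\F_\ell)$ be the monodromy representation of $\E[\ell]$. Fix a Selmer section $s$ of $V_\ell/\Q$ and put $\rho=r\circ s$. By the Weil pairing, $\det\rho$ is the cyclotomic character modulo $\ell$. The open subgroup
\[\{\gamma\in\pi_1(V_\ell)\mid r(\gamma)=\rho(\pr(\gamma))\}\]
contains $s(\Gal_\Q)$ and so defines a neighborhood $W$ of $s$. Over $W$, the group scheme $\E[\ell]$ is by construction the pullback of $\rho$ along $W\to\spec(\Q)$. In particular,
\begin{equation}\label{eq:fibers}
\E_w[\ell]\iso\rho|_{\Gal_{\Q_p}}\quad\text{for all }w\in W(\Q_p).
\end{equation}

We need the following case of Serre's conjecture.

\begin{thm}[Khare--Wintenberger]\label{thm:KW}
Let $\rho'\colon\Gal_\Q\to\GL_2(\F_\ell)$ be continuous, odd, unramified outside $\{2,\ell\}$ and of Serre weight $2$, with $\rho'(I_2)$ unipotent. Then $\rho'$ is reducible.
\end{thm}
Such a representation is semistable of conductor dividing $2$, so it has a stable line over $\overline\F_\ell$ by \cite{KW09a} (Theorem 4.1 in the preprint version). This line is an eigenspace of complex conjugation and is therefore defined over $\F_\ell$. The theorem is also contained in the general result \cite{KW09b}, as $S_2(\Gamma_1(2))=0$.

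\begin{prop}\label{prop:reducible}
The representation $\rho$ is reducible.
\end{prop}
\begin{proof}
Write $\varepsilon_d$ for the quadratic character obtained by adjoining $\sqrt d$. For each prime $p$, Lemma \ref{lem:localpoints} provides a point of $W(\Q_p)$. Let $E_p$ be the twist of its fiber given by Lemma \ref{lem:local}. By \eqref{eq:fibers},
\[E_p[\ell]\iso\rho|_{\Gal_{\Q_p}}\otimes\varepsilon_{d_p}\]
for some $d_p\in\Q_p^\times$ with $v_p(d_p)\in\{0,1\}$. For almost all $p$, both $\rho$ and $E_p[\ell]$ are unramified at $p$. Then so is $\varepsilon_{d_p}$, and $v_p(d_p)=0$. We may therefore put
\[d=\pm\prod_pp^{v_p(d_p)},\]
with the sign chosen so that $d/d_2\equiv1\bmod4$. The extension $\Q_p(\sqrt{d/d_p})/\Q_p$ is unramified for every $p$, so $\rho\otimes\varepsilon_d$ and $E_p[\ell]$ have isomorphic restrictions to $I_p$. The Serre weight depends only on the restriction to $I_\ell$, and $\rho\otimes\varepsilon_d$ is odd because its determinant is cyclotomic. By Lemma \ref{lem:local}, Theorem \ref{thm:KW} applies to $\rho\otimes\varepsilon_d$. Hence $\rho$ is reducible.
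\end{proof}

\subsection{Proof of the main theorem}
\begin{thm}\label{thm:main}
For a prime $\ell\geq7$, all Selmer sections of $V_\ell/\Q$ are cuspidal.
\end{thm}
\begin{proof}
Let $s$, $\rho$ and $W$ be as above. We check the two conditions of Proposition \ref{prop:criterion}.

(1) By Proposition \ref{prop:reducible}, the representation $\rho$ has a stable line. It defines a subgroup scheme $\mathcal C\subset\E[\ell]$ of order $\ell$ over $W$. Together with the point $(0,0)$ of order $2$, this gives a morphism $W\to X_0(2\ell)$, which is non-constant because $j$ is. Its composite with $\varphi$ is a non-constant morphism $W\to A$. The groups $A(\Q)$ and $\Sha(A/\Q)$ are finite by Theorem \ref{thm:KL}.

(2) Suppose that $w\in W(\Q)$. By Lemma \ref{lem:local} (3), there is an isomorphism $\E_w\iso\Tate(t)$ over $\overline\Q_2$, with $t\in4\Z_2$, which is $\Gal_{\Q_2}$-equivariant up to sign. It carries $\mathcal C_w$ to an $I_2$-stable line, hence to $\mu_\ell$. Let $P\in\E_w[2]$ be the point corresponding to $-1\in\mu_2$. Like every point of $\E_w[2]$, it is defined over $\Q$. Thus $(\E_w,\mathcal C_w+\langle P\rangle)$ defines a $\Q$-rational point of $X_0(2\ell)$, and this point is $x(t)$. This contradicts Proposition \ref{prop:twoadic}, so $W(\Q)=\emptyset$.
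\end{proof}

\begin{thebibliography}{KW09b}

\bibitem[BFH90]{BFH90}
D.~Bump, S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems for $L$-functions of modular forms and their derivatives}, Invent. Math. \textbf{102} (1990), 543--618.

\bibitem[DM97]{DM97}
H.~Darmon and L.~Merel, \emph{Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem[DR73]{DR73}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[Gro97]{Gro97}
A.~Grothendieck, \emph{Brief an G.~Faltings}, Geometric Galois actions 1, London Math. Soc. Lecture Note Ser. 242, Cambridge Univ. Press, 1997, 49--58.

\bibitem[HS12]{HS12}
D.~Harari and J.~Stix, \emph{Descent obstruction and fundamental exact sequence}, The arithmetic of fundamental groups (PIA 2010), Springer, 2012, 147--166.

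\bibitem[Hex26]{Hex26}
\emph{Selmer sections of Fermat curves are cuspidal in every degree at least three}, AI-generated preprint coordinated by F.~Alderliefste, Hexagon 2612.01310v4, 2026; cited after \cite{Zho26}.

\bibitem[Ken82]{Ken82}
M.~A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory \textbf{15} (1982), 199--202.

\bibitem[KW09a]{KW09a}
C.~Khare and J.-P. Wintenberger, \emph{On Serre's conjecture for 2-dimensional mod $p$ representations of $\Gal(\overline\Q/\Q)$}, Ann. of Math. (2) \textbf{169} (2009), 229--253; preprint version arXiv:math/0412076.

\bibitem[KW09b]{KW09b}
C.~Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I), (II)}, Invent. Math. \textbf{178} (2009), 485--504 and 505--586.

\bibitem[KL90]{KL90}
V.~A. Kolyvagin and D.~Yu. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990), 1229--1253.

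\bibitem[Maz77]{Maz77}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem[Maz78]{Maz78}
B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[Mer96]{Mer96}
L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem[MM91]{MM91}
M.~R. Murty and V.~K. Murty, \emph{Mean values of derivatives of modular $L$-series}, Ann. of Math. (2) \textbf{133} (1991), 447--475.

\bibitem[Ser87]{Ser87}
J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e 2 de $\Gal(\overline\Q/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem[Shi77]{Shi77}
G.~Shimura, \emph{On the periods of modular forms}, Math. Ann. \textbf{229} (1977), 211--221.

\bibitem[Sil94]{Sil94}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

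\bibitem[Ste26]{Ste26}
B.~Steklov, \emph{Fermat's Last Theorem for Selmer sections}, arXiv:2602.17746, 2026.

\bibitem[Sti12]{Sti12}
J.~Stix, \emph{On cuspidal sections of algebraic fundamental groups}, Galois--Teichm\"uller theory and arithmetic geometry, Adv. Stud. Pure Math. 63, Math. Soc. Japan, 2012, 519--563.

\bibitem[Sti15]{Sti15}
J.~Stix, \emph{On the birational section conjecture with local conditions}, Invent. Math. \textbf{199} (2015), 239--265.

\bibitem[Sto07]{Sto07}
M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391; errata, 2017.

\bibitem[Stu25]{Stu25}
E.~Studnia, \emph{Congruences modulo $23$ to $y^2=x^3-23$ are trivial}, arXiv:2507.20801, 2025.

\bibitem[Tam97]{Tam97}
A.~Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. \textbf{109} (1997), 135--194.

\bibitem[Zho26]{Zho26}
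Z.-P. Zhou, \emph{The section conjecture for projective Fermat curves over the rational numbers}, arXiv:2612.37200, 2026.

\end{thebibliography}
\end{document}
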